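\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\state}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\LARGE\bf How many solutions of the Korteweg--de Vries equation can one linear equation describe?}

\vskip5mm
Claude. Autonomous unpublished manuscript

\vskip8mm
{\bf Abstract}
\end{center}

Suppose that a family of local analytic solutions of the Korteweg--de Vries
equation, with two or more essential parameters, satisfies one linear partial
differential equation of any order with arbitrary analytic coefficients. It is
shown that its members are either all affine in $x$ or all invariant under one
point symmetry. There are therefore at most three parameters. The conclusion
fails for one-parameter families. A necessary and sufficient condition follows
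for a single solution to satisfy a linear equation with coefficients in a
prescribed field.

\vskip8mm

Solitons are usually introduced as a nonlinear effect [1]. Radhakrishnan [2]
objected that the soliton of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t-6uu_x+u_{xxx}=0
\end{equation}
also satisfies $u_t+Vu_x=0$, where $V$ is its speed, and proposed to describe
nonlinear waves by linear equations which share their solutions. He noted that
this particular equation fails for a rational solution, and left open which
solutions admit a linear description. In this letter we answer that question
for equations
\begin{equation}\label{lin}
Lu=f,\qquad L=\sum_{i+j\le m}\ell_{ij}(x,t)\,\partial_x^i\partial_t^j\ne0,
\end{equation}
where the order $m$ is arbitrary and $\ell_{ij},f$ are holomorphic on a domain
$\Omega\subset\C^2$. Real analytic equations and solutions are included by
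complexification. No boundary conditions are imposed.

Any one function satisfies some equation (\ref{lin}), so one must either
consider families or restrict the coefficients. We do both. A solution of
(\ref{kdv}) and (\ref{lin}) is called a {\it common solution}. An
{\it $n$-parameter family} is a function $u(x,t;s)$, holomorphic for
$(x,t)\in\Omega$ and $s$ in a domain of $\C^n$, such that for some $s$ the
derivatives $\partial u/\partial s_i$ are linearly independent functions of
$(x,t)$.

There are two classical examples. The solutions with $u_{xx}=0$ are the
constants and $(x-x_*)/(6(t_*-t))$, with two parameters. The solutions
invariant under a point symmetry satisfy
\begin{equation}\label{sym}
(c_0+3c_3t)u_t+(c_1+6c_2t+c_3x)u_x+2c_3u+c_2=0
\end{equation}
for some $c=(c_0,\dots,c_3)\ne0$. If $c_0=c_3=0$ they are affine in $x$.
Otherwise they are determined by $u,u_x,u_{xx}$ at a generic point and form a
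three-parameter family. These are the travelling waves and the Painlev\'e I
and II reductions. We shall prove that there is nothing else.

\state{Theorem 1}{Let $u(x,t;s)$ be an $n$-parameter family of common solutions
with $n\ge2$. Then either $u_{xx}=0$ for all $s$, or there is one $c\ne0$ such
that (\ref{sym}) holds for all $s$. In particular $n\le3$.}

\state{Theorem 2}{Let $K\supset\C(x,t)$ be a field of meromorphic functions on
$\Omega$, closed under $\partial_x$ and $\partial_t$. A holomorphic solution
$u$ of (\ref{kdv}) on $\Omega$ satisfies some equation (\ref{lin}) with
$\ell_{ij},f\in K$ if and only if it satisfies (\ref{sym}) for some $c\ne0$,
or $u$ and $u_x$ are algebraically dependent over $K$.}

The idea is that poles must move along characteristics of $L$. In a
two-parameter family one can therefore hold one pole curve fixed and send the
remaining parameter to infinity. Other poles then crowd around the fixed one,
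and this forces (\ref{sym}).

Below, $C$ denotes constants which may change from line to line. On a disc of
radius at most $1$, with $\delta$ the distance to the boundary, we use
Cauchy's estimate in the form
\begin{equation}\label{cauchy}
|g|\le\delta^{-n}\quad\Longrightarrow\quad|g'|\le e(n+1)\delta^{-n-1}.
\end{equation}
We also use the invariance of (\ref{kdv}) under
$u\mapsto\lambda^{-2}u(x/\lambda,t/\lambda^3)$, and the fact that a
holomorphic solution is determined by its values at one time.

A {\it tau function} of $u$ is a function with $u=-2\partial_x^2\log\tau$.
Domrin [3] proved that it is entire in $x$ for every local holomorphic
solution. We need a uniform bound, which we derive by his strategy of a Gevrey
estimate followed by a determinant expansion.

\state{Lemma 1}{Let $u$ be a holomorphic solution of (\ref{kdv}) near
$\{0\}\times\{|t|<r\}$, where $r\le1$, with $|u|,|u_x|,|u_{xx}|\le M$ on that
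set. The tau function with $\tau(0,t)=1$, $\tau_x(0,t)=0$ is holomorphic on
$\C\times\{|t|<r/2\}$, and $\log|\tau|\le C(1+|x|^3)$ there, with $C=C(M,r)$.}

\pf Let $\eta=\sum_{n\ge1}\eta_nk^{-n}$ be the formal solution of
$\eta_x+2k\eta+\eta^2=u$. It begins with $\eta_1=u/2$, $\eta_2=-u_x/4$,
$\eta_3=(u_{xx}-u^2)/8$, and it obeys the conservation law [4]
$$\eta_t=\big((2u-4k^2)(k+\eta)-u_x\big)_x .$$
Eliminating $\eta_x$ gives, for $n\ge4$,
$$8\eta_n=\partial_t\eta_{n-3}-4(\eta^2)_{n-1}+4u\eta_{n-2}
-2u_x\eta_{n-3}+2u(\eta^2)_{n-3}.$$
Put $\gamma_n=(n!)^{1/3}$. Then $(n-2)\gamma_{n-3}\le\gamma_n$ and
$\sum_{i+j=n}\gamma_i\gamma_j\le C\gamma_n$. Induction with (\ref{cauchy})
gives $|\eta_n(0,t)|\le C^n\gamma_n\delta^{-n}$.

Fix $|t|<r/2$. Let $\psi=e^{kx}(1+O(k^{-1}))$ be the formal solution of
$\psi_{xx}=(u+k^2)\psi$ with $\psi(0,k)=1$. We use Sato's formula [5,6], which
states the following. The span $W$ of the series $\partial_x^n\psi(0,k)$ has a
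basis $k^i+\sum_{j\ge0}A_{ij}k^{-j-1}$, $i\ge0$, and
\begin{equation}\label{sato}
\sum_\mu\pm\det(A_{i_aj_b})_{a,b=1}^l\;\frac{x^{|\mu|}}{H_\mu}
\end{equation}
is a formal tau function of $u(\cdot,t)$. The sum is over partitions
$\mu=(i_1,\dots,i_l\,|\,j_1,\dots,j_l)$ in Frobenius notation, the empty
partition contributes $1$, and $H_\mu\ge\prod_a i_a!\,j_a!$ is the product of
the hook lengths.

Here $W=\C[k^2]+\C[k^2]g$ with $g=k+\eta(0,t)$. Thus $A_{ij}=0$ for even $i$,
and in particular (\ref{sato}) has the required normalisation. For odd $i$,
split $g=g_e+g_o$ into even and odd parts, and put $R_1=k^i/g_o$ and
$R_0=-R_1g_e$. These series are even, and $k^i=R_0+R_1g$. The $i$th basis
vector is therefore $k^i-(R_0)_--(R_1)_-g$, where the subscript selects
negative powers. Bounds $C^n\gamma_n$ on the coefficients of $k^{-n}$ are
preserved, with a larger $C$, by products and by inversion of series with
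constant term $1$. Hence $|A_{ij}|\le C^{i+j+1}\gamma_{i+j+1}$, and so
$|A_{ij}|\le C^{i+j+1}\gamma_i\gamma_j$.

Since $l!\le2^{|\mu|}$, the series (\ref{sato}) is majorised by
$$\prod_{i\ge0}\big(1+\rho^{i+1/2}(i!)^{-2/3}\big)^2,\qquad\rho=C(1+|x|).$$
Each factor with $i\le6\rho^{3/2}$ has logarithm $O(\rho^{3/2})$. The
logarithms of the others sum to $O(\rho^{1/2})$. This proves the bound. The
Taylor coefficients of $\tau$ in $x$ are holomorphic in $t$, so joint
holomorphy follows. \done

For the same reason $\tau$ is continuous, or holomorphic, in any parameters in
which $u$ is. Hadamard's factorisation theorem gives a further consequence:

\medskip
\noindent(H) {\it If two such tau functions, each taken at a fixed time, have
the same zeros with multiplicities, then the corresponding functions $u$
differ by an affine function of $x$.}

\state{Lemma 2}{Let $Y$ be an affine algebraic set and $\Delta$ a disc centred
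at $x_0$. Let $\tau_y$, $y\in Y$, be entire functions with
\begin{equation}\label{growth}
\log|\tau_y(x)|\le C(1+|y|)^C(1+|x|^3),
\end{equation}
whose Taylor series at $x_0$ all begin with $1$, or all begin with $x-x_0$.
Let $w_y$ be a fixed polynomial in $\tau_y'/\tau_y$ and its derivatives, with
coefficients holomorphic near $\overline\Delta$. Suppose that every $w_y$ is
holomorphic in $\Delta$, with Taylor coefficients at $x_0$ polynomial in $y$.
Then the $w_y$ span a finite-dimensional space.}

\pf Put $R=2+|y|$. By Jensen's formula, $\tau_y$ has at most $R^C$ zeros in
$2\Delta$. So some circle about $x_0$ in $\Delta\setminus\frac12\Delta$ stays
at distance at least $R^{-C}$ from the zeros. On this circle the differentiated
Poisson--Jensen formula bounds $w_y$ by a power of $R$. Hence all Taylor
coefficients of $w_y$ are $O(R^b)$, with one exponent $b$.

The polynomial functions on $Y$ with this growth form a finite-dimensional
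space. Indeed, on the normalised projective closure of each component they
have poles of bounded order along the divisor at infinity. Evaluation at any
$y$ is, on this space, a linear combination of evaluations at finitely many
fixed points $y_j$. Then $w_y$ is the same combination of the $w_{y_j}$. \done

We next recall the form of a pole [7,8]. The zero set of $\tau$ contains no
line $t={\rm const}$. Wherever it is a single graph $x=\varphi(t)$, we have
$u=2l\xi^{-2}+{}$a holomorphic function, with $\xi=x-\varphi(t)$ and $l\ge1$.
Substitution in (\ref{kdv}) gives $l=1$ and
\begin{equation}\label{laurent}
u=\frac2{\xi^2}-\frac{\varphi'}6+\sum_{n\ge2}v_n(t)\xi^n .
\end{equation}
Here $v_2$ and $v_4$ are free, $v_3=-\varphi''/36$, and for $n\ge5$
\begin{equation}\label{rec}
(n-2)(n-4)(n+3)v_n=-v_{n-3}'+3(n-2)\sum_{i+j=n-2}v_iv_j .
\end{equation}
If $v_2,v_3,v_4$ are bounded by $M\ge1$ on a disc, induction with
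(\ref{cauchy}) gives
\begin{equation}\label{conv}
|v_n|\le(M/\delta)^n,
\end{equation}
so the series converges. If (\ref{laurent}) also solves (\ref{lin}), the
coefficient of $\xi^{-m-2}$ shows that $a=\varphi'$ is a root of
\begin{equation}\label{char}
\sum_{i+j=m}\ell_{ij}(x,t)(-a)^j=0.
\end{equation}

It suffices to prove Theorem 1 on a subdomain. We take $\Omega$ to be a bidisc
with the following properties.
\begin{itemize}
\item Each $\ell_{ij}$ vanishes identically or nowhere.
\item The distinct roots $a_1,\dots,a_q$ of (\ref{char}), if any, are
holomorphic and differ at every point.
\item Each $\partial_x^2a_j$ vanishes identically or nowhere.
\end{itemize}
A {\it characteristic} is an integral curve of some equation $x'=a_j(x,t)$.
Every local branch of the polar set of a common solution is a characteristic.
This is true at its generic points, so a local first integral of one of these
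equations is constant on the whole branch. We put
$d=\max\{i+3j:\ell_{ij}\ne0\}$.

For the next four lemmas, fix a root $a$ and its characteristic
$\Gamma:x=\varphi(t)$ through a point $(x_0,t_0)\in\Omega$. Let $Z$ be the set
of germs at this point of common solutions of the form (\ref{laurent}). For
$n\ge2$ not divisible by $3$, define
$$z_2=v_2,\qquad z_4=v_4,\qquad z_{n+3}=z_n'.$$
Give $z_n$ weight $n+2$, and give known functions of $t$ weight $0$.

\state{Lemma 3}{There are an integer $N$ and a disc $D_0$ about $t_0$ such
that, for every member of $Z$, the vector $z=(z_n)_{n<N}$ satisfies a fixed
system
\begin{equation}\label{ode}
z_n'=H_n(t,z).
\end{equation}
Here $H_n$ is a polynomial of weight at most $n+5$, with coefficients
holomorphic near $\overline D_0$. The vector $z(t_0)$ identifies $Z$ with an
affine algebraic set, on which all $v_n(t_0)$ are polynomials.}

\pf By (\ref{rec}), $v_n$ is a polynomial in the $z_i$ of weight at most
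$n+2$. If $3\nmid n$, the coefficient $\kappa_n$ of $z_n$ in $v_n$ satisfies
$\kappa_2=\kappa_4=1$ and $\kappa_{n-3}=-(n-2)(n-4)(n+3)\kappa_n$. The nonzero
numbers $\epsilon_n=n!\,\kappa_n(n+3)/(n-1)$ therefore obey
$\epsilon_{n-3}=-\epsilon_n$.

Passing to the coordinates $(\xi,t)$ leaves the coefficients of $L$ with
$i+3j=d$ unchanged. For large $n$ with $3\nmid n$, the coefficient of
$\xi^{n-d}$ in $Lu-f$ has weight at most $n+2$. In it $z_n$ is multiplied by
$$\sum_j\ell_{d-3j,j}\frac{(n-3j)!}{(n-d)!}\kappa_{n-3j}
=\frac{\epsilon_n}{(n-d)!}\sum_j(-1)^j\ell_{d-3j,j}\,\frac{n-3j-1}{n-3j+3},$$
with the $\ell_{ij}$ evaluated on $\Gamma$. As functions of $n$, the last
fractions have distinct poles. So the sum is nonzero at $t_0$ for all large
$n$. Take for $N$ a large multiple of $3$. Near $t_0$ we can then solve for
$z_{N+1}$ and $z_{N+2}$, which gives (\ref{ode}).

Conversely, any initial vector determines a solution of (\ref{kdv}) through
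(\ref{ode}), (\ref{rec}) and (\ref{conv}). Its expansion in $\xi$ and $t-t_0$
has coefficients polynomial in that vector. Hence $Lu=f$ is a set of
polynomial conditions. \done

We take $D_0$ so small that $\Gamma$ stays in $\Omega$ over $\overline D_0$.
Choose discs $\Delta_1\Subset\Delta_2$ about $x_0$ and $D\Subset D_0$ about
$t_0$ with $\Delta_2\times D\Subset\Omega$. Shrink $D$ so that
$\varphi(D)\Subset\Delta_1$, and so that every characteristic meeting
$\Delta_1\times D$ is a graph over $D$ with values in $\Delta_2$.

Suppose that the solution of (\ref{ode}) belonging to a member of $Z$ exists on
a disc about $t_0$ containing $t_1\in D$. Put
$$\lambda=\max\big(1,\max_n|z_n(t_1)|^{1/(n+2)}\big),\qquad
\tilde u(X,T)=\lambda^{-2}u\big(\varphi(t_1)+X/\lambda,\ t_1+T/\lambda^3\big).$$
Then $\tilde u$ is again of the form (\ref{laurent}), with
$\tilde z_n=\lambda^{-n-2}z_n$ and pole speed $\lambda^{-2}\varphi'$. By the
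weight condition, $\tilde z$ obeys a polynomial system with uniformly bounded
coefficients, and $|\tilde z_n(0)|\le1$. So $\tilde z$ is uniformly bounded on
a fixed $T$-disc. By (\ref{conv}), the series for $\tilde u$ converges with
uniform bounds on a fixed neighbourhood of the origin. Apply Lemma 1 on a fixed
line $X=X_*\ne0$ close to the origin. It gives tau functions with
\begin{equation}\label{unif}
\log|\tilde\tau|\le C(1+|X|^3)\quad\text{on }\C\times\{|T|<r\},\qquad
\tilde\tau(X_*,T)=1,
\end{equation}
where $C$ and $r$ are independent of the member and of $t_1$.

In particular $u$ is meromorphic for all $x$ as long as $z(t)$ exists. At
$t_1=t_0$ we can renormalise to $\tilde\tau(X,0)=X+O(X^3)$ by a factor
$e^{\alpha+\beta X}$ with $\alpha,\beta$ uniformly bounded. Hence the tau
functions at time $t_0$ normalised by
\begin{equation}\label{norm}
\tau=(x-x_0)+O\big((x-x_0)^3\big)
\end{equation}
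satisfy (\ref{growth}) on $Z$.

\state{Lemma 4}{Take a sequence of members of $Z$ and times $t_1\in D$ as
above, with $\lambda\to\infty$. Along a subsequence, $\tilde\tau$ converges
locally uniformly to a tau function of $2\wp(X;g_2,g_3)$, where
$(g_2,g_3)\ne(0,0)$. Consequently the number of distinct poles of
$u(\cdot,t_1)$ within any fixed distance of $\varphi(t_1)$ tends to infinity.}

\pf By Montel's theorem we may assume that $t_1\to t_*$ and that $\tilde z$
and $\tilde\tau$ converge. The limit solution $U$ has the form (\ref{laurent})
with pole curve $X=0$, and its vector $z(0)$ is nonzero. Dividing (\ref{lin})
by $\lambda^{d+2}$ gives in the limit
$$\sum_{i+3j=d}\ell_{ij}(\varphi(t_*),t_*)\,\partial_X^i\partial_T^jU=0 .$$
This operator is nonzero and its terms have distinct orders, so its principal
part is a monomial. By (\ref{char}), applied to this operator, all poles of $U$
have speed zero. The zeros of the limit tau function are thus independent of
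$T$.

By (H), $U(X,T)-U(X,0)$ is affine in $X$. By (\ref{laurent}) it is $O(X^2)$, so
it vanishes. Therefore $v_2$ and $v_4$ are constants, not both zero, and
(\ref{rec}) gives $U=2\wp(X;10v_2,14v_4)$. This function is elliptic or simply
periodic, and in either case has infinitely many poles. Hurwitz's theorem
gives the last assertion. \done

\state{Lemma 5}{There is a disc $\Delta\subset\Delta_1$ about $x_0$ such that,
for every member of $Z$, the polar set near each pole in
$\Delta\times\{t_0\}$ is a single characteristic of the root $a$.}

\pf Fix a member, and let $D'\subset D$ be the largest disc about $t_0$ on
which $z(t)$ exists. Each pole in $\Delta_1\times D'$ lies on a characteristic
which, by the identity theorem, is polar over all of $D'$. This characteristic
passes through one of the finitely many poles in
$\overline\Delta_2\times\{t_0\}$, and only $q$ characteristics pass through
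each point. So the number of poles in $\Delta_1$ is bounded for $t\in D'$. By
Lemma 4, $z(t)$ is bounded on $D'$. Hence $D'=D$.

Let $a_j\ne a$. Its characteristic through $(x_0,t_0)$ crosses $\Gamma$
transversally. Therefore so does its characteristic through $(x_1,t_0)$, at
some time in $D$, for all $x_1$ in a disc $\Delta$ independent of the member.
But (\ref{laurent}) holds along $\Gamma$ over all of $D$, so no other pole
curve meets $\Gamma$ there. \done

\state{Lemma 6}{All members of every positive-dimensional component of $Z$
satisfy (\ref{sym}), with a vector $c\ne0$ depending only on $a$ and $t_0$.}

\pf We work at $t=t_0$. Normalise $\tau$ by (\ref{norm}) and put
$$p=-2\tau_x/\tau,\qquad w=u_t+(ap)_{xx}.$$
Since $u=p_x$ and $u_t=6uu_x-u_{xxx}$, the function $w$ is a polynomial in $p$
and its $x$-derivatives. Let $x_1\in\Delta$ be any pole, and let $\xi=x-x_1$.
By Lemma 5 this pole has speed $a$ and acceleration $a_t+aa_x$. With
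coefficients evaluated at the pole, (\ref{laurent}) gives
\begin{align*}
p&=-2\xi^{-1}+p_0-\tfrac16a\xi+\tfrac13v_2\xi^3+O(\xi^4),\\
u_t&=4a\xi^{-3}-\tfrac16(a_t+aa_x)-2av_2\xi+O(\xi^2).
\end{align*}
The constant $p_0=p_0(x_1)$ depends on the pole, and $p_0(x_0)=0$. In $w$ the
singular terms cancel, as do the displayed terms containing $v_2$. What remains
is
\begin{equation}\label{values}
w(x_1)=a_{xx}p_0+F,\qquad w_x(x_1)=a_{xxx}p_0+G,
\end{equation}
where
$$F=-\tfrac16(a_t+3aa_x+4a_{xxx}),\qquad G=-\tfrac12(a_{xxxx}+aa_{xx}).$$
Thus $w$ is holomorphic in $\Delta$. By Lemma 2, the functions $w$ belonging
to all members of $Z$ span a finite-dimensional space.

In a finite-dimensional space of holomorphic functions on $\Delta$, the nonzero
elements have a bounded number of zeros in $\frac12\Delta$. This follows from
compactness of the unit sphere and Hurwitz's theorem. With Lemma 4 it gives the
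following principle. If $|z(t_0)|$ is large enough, an element of a given such
space which vanishes at all poles in $\Delta$ vanishes identically. A
positive-dimensional component of $Z$ is unbounded, so it contains members with
$|z(t_0)|$ as large as we please.

Suppose that $a_{xx}$ vanishes nowhere, and put $h=(w-F)/a_{xx}$. By
(\ref{values}), at every pole
$$h=p_0,\qquad h_x=(G-F_x)/a_{xx}.$$
For large $|z(t_0)|$ the second equality holds identically, by the principle.
Since $h(x_0)=0$, the function $h$ is then independent of the member. So the
constants $p_0(x_1)$ for poles in $\frac12\Delta$ are uniformly bounded.

On the other hand, by Lemma 4, $\lambda^{-1}p(x_0+X/\lambda)$ tends along a
subsequence to $-2\zeta(X)$, where $\zeta$ is the Weierstrass zeta function.
For a period $\omega$ of $\wp$, take the pole with $\lambda(x_1-x_0)\to\omega$.
Then
$$p_0(x_1)/\lambda\longrightarrow-2\big(\zeta(X+\omega)-\zeta(X)\big).$$
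This constant is nonzero for some $\omega$. In the elliptic case that follows
from Legendre's relation. In the simply periodic case it follows from
$\zeta=k\coth kX-k^2X/3$ with $k\ne0$. This contradicts the boundedness of
$p_0$.

Hence $a_{xx}\equiv0$. Now $w-F$ and $w_x$ vanish at all poles, so they vanish
identically for large $|z(t_0)|$. Thus $F(\cdot,t_0)$ is constant and
\begin{equation}\label{fixed}
u_t+au_x+2a_xu-F=0\qquad\text{at }t=t_0 .
\end{equation}
These are polynomial conditions on $z(t_0)$. They hold on a nonempty open
subset of the irreducible component, and so on all of it.

With everything evaluated at $t_0$, define the constants
$$c_3=a_x,\qquad c_2=-F,\qquad c_0=1-3c_3t_0,\qquad c_1=a-c_3x-6c_2t_0 .$$
The left side $v$ of (\ref{sym}) solves the linearised equation
$v_t=6(uv)_x-v_{xxx}$, and vanishes at $t_0$ by (\ref{fixed}). All its
$t$-derivatives then vanish at $t_0$, so $v=0$. \done

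\noindent{\it Proof of Theorem 1.} We first place the family in an algebraic
one. Use (\ref{kdv}) to write $Lu-f$ as a polynomial in the
$u_i=\partial_x^iu$. The part of highest degree in
$\partial_x^i\partial_t^ju$ is $6^j\partial_x^{i+j}(u^{j+1})/(j+1)$. These
parts are linearly independent, so the polynomial is nonzero.

Among the nonzero polynomials $Q(x,t,u_0,\dots,u_k)$ with holomorphic
coefficients which vanish on the family, choose one with least $k$, and then
with least degree in $u_k$. Then $S=\partial Q/\partial u_k$ does not vanish
identically on the family. Choose $(x_0,t_0,s_0)$ at which $S\ne0$ and the
functions $\partial u/\partial s_i$ are independent. Differentiating $Q=0$ and
using (\ref{kdv}), we find that $y=(u_0,\dots,u_k,1/S)$ satisfies
\begin{equation}\label{total}
y_x={\cal A}(x,t,y),\qquad y_t={\cal B}(x,t,y),
\end{equation}
with ${\cal A}$ and ${\cal B}$ polynomial in $y$.

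Integrate (\ref{total}) from an arbitrary initial vector at $(x_0,t_0)$, first
in $t$ and then in $x$. The Taylor coefficients of the result are polynomial in
that vector. So the initial vectors $y$ of the germs $u^y$ of common solutions
with $Q=0$, $S\ne0$ form an affine algebraic set. The members of our family
near $s_0$ lie in one irreducible component $Y$, and $\dim Y\ge n\ge2$.

On $x=x_0$, the solution of (\ref{total}) stays within distance $1$ of $y$ for
$|t-t_0|\le(2+|y|)^{-C}$. Rescale by a power of $2+|y|$ and apply Lemma 1. This
shows that the tau functions $\tau_y$ at time $t_0$, normalised at $x_0$,
satisfy (\ref{growth}). Fix a disc $\Delta$ about $x_0$ with
$\overline\Delta\times\{t_0\}\subset\Omega$. There are two cases.

{\it Suppose that no $u^y$, $y\in Y$, has a pole in $\Delta\times\{t_0\}$.}
By Lemma 2, the meromorphic functions $u^y(\cdot,t_0)$ span a
finite-dimensional space. So all their poles in $\C$ lie in one discrete set.
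Since $Y$ is connected, Hurwitz's theorem shows that the zeros of $\tau_y$,
with multiplicities, are independent of $y$. By (H),
$$u^y-u^{y'}=\alpha x+\beta\qquad\text{at }t=t_0 .$$
Here $\alpha\ne0$ for some pair, since otherwise $y\mapsto u^y(x_0,t_0)$ would
map $Y$ injectively into $\C$.

For any solution, $3u^2-u_{xx}+2(\tau_t/\tau)_x$ is independent of $x$, so
$u^2$ has no residues in $x$. But at a zero of $\tau_y$ of multiplicity $l$,
the residue of $(u^y)^2-(u^{y'})^2$ is $4l\alpha$. Therefore the $\tau_y$ have
no zeros. By (H), applied with the zero solution, every $u^y$ is affine in $x$
at $t_0$. By uniqueness it is affine at all times.

{\it Suppose that some $u^y$ has a pole in $\Delta\times\{t_0\}$.}
By Hurwitz's theorem we may take $y$ to be a regular point of $Y$. By
Weierstrass preparation there is a nearby point $(x_1,t_1,y_1)$ near which the
zero set of $\tau(x,t;y)$ is a single graph $x=\varphi(t,y)$. These curves are
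characteristics of one root $a$.

Let $y_2$ be close to $y_1$. The set
$\{y:\varphi(t_1,y)=\varphi(t_1,y_2)\}$ has dimension at least $\dim Y-1\ge1$
at $y_2$, and its members share a pole curve $\Gamma$. It maps continuously and
injectively into the set $Z$ attached to $\Gamma$ at time $t_1$. So $u^{y_2}$
lies on a positive-dimensional component of $Z$. By Lemma 6 it satisfies
(\ref{sym}), with $c$ depending only on $a$ and $t_1$. Thus (\ref{sym}) holds
with one $c$ on an open subset of $Y$, and hence on $Y$.

In both cases the conclusion extends to the whole family by analytic
continuation. The bound $n\le3$ follows from the parameter counts given before
the theorem. \done

\noindent{\it Proof of Theorem 2.} Equation (\ref{sym}) is itself of the form
(\ref{lin}). Suppose that $u$ and $u_x$ are algebraically dependent over $K$.
Choose a minimal relation $Q$ over $K$, and define $S$ as above. The ring
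$K[u,u_x,1/S]$ is closed under both derivations and has dimension at most one.
The derivatives of $u$ of order at most $N$ have degree $O(N)$ in its
generators. By the linear growth of the Hilbert function, they span a $K$-space
of dimension $O(N)$. There are $(N+1)(N+2)/2$ of them, so they are linearly
dependent for large $N$.

Conversely, suppose that $u$ satisfies (\ref{lin}) over $K$ and that $u,u_x$
are algebraically independent. A minimal relation $Q(u_0,\dots,u_k)=0$ over $K$
exists as before. It may be taken irreducible, and now $k\ge2$. The field
$E=K(u_0,\dots,u_k)$ is closed under both derivations and has transcendence
basis $u_0,\dots,u_{k-1}$ over $K$.

Choose a point where $f$ and the coefficients of $Q$ and $L$ are holomorphic
and $S\ne0$. Regard $u_0,\dots,u_{k-1}$ as independent coordinates near their
values there, and solve $Q=0$ for $u_k$. This embeds $E$ in a field of
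meromorphic germs on $\C^{2+k}$. The derivations of $E$ are the restrictions of
the holomorphic vector fields
$$\partial_x+\sum_{i<k}(\partial_xu_i)\,\partial_{u_i},\qquad
\partial_t+\sum_{i<k}(\partial_tu_i)\,\partial_{u_i},$$
whose coefficients are computed in $E$. These commute, because their commutator
annihilates every coordinate.

By Frobenius' theorem, their integral surfaces give a family containing $u$,
parametrised by the values of $u_0,\dots,u_{k-1}$ at the chosen point.
Equations (\ref{kdv}) and (\ref{lin}) are identities in $E$, so they hold for
every member. By Theorem 1, $u$ satisfies (\ref{sym}) or is affine in $x$. An
affine solution satisfies $u_x=0$ or $6(t-t_*)u_x+1=0$, and both are cases of
(\ref{sym}). \done

The hypothesis $n\ge2$ in Theorem 1 cannot be weakened. Let $u$ be any
solution, invariant or not. Choose locally a nonvanishing $\psi$ and a function
$\theta$ with
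$$\psi_{xx}=u\psi,\quad\psi_t=2u\psi_x-u_x\psi,\qquad
\theta_x=\psi^2,\quad\theta_t=4\psi_x^2-2u\psi^2 .$$
The binary Darboux transformation [9] gives the solutions
$$u^s=u-2\partial_x^2\log(1+s\theta)=u-2\theta_{xx}h+2\theta_x^2h^2,
\qquad h=\frac s{1+s\theta}.$$
The operator ${\cal X}=\theta_x\partial_t-\theta_t\partial_x$ annihilates $h$.
Put $b=\theta_{xx}/\theta_x^2$ and $g=(u^s-u)/\theta_x^2$. Then
$$({\cal X}b)\,{\cal X}^2g-({\cal X}^2b)\,{\cal X}g=0,$$
and ${\cal X}g=0$ if ${\cal X}b\equiv0$. So every solution lies in a
one-parameter family satisfying one linear equation of order at most two.

We can now return to the examples of [2]. The rational solution
$6x(x^3-24t)/(x^3+12t)^2$ does satisfy a linear equation, namely
$xu_x+3tu_t+2u=0$. In contrast, an $N$-soliton with $N\ge2$ satisfies no
equation (\ref{lin}) with polynomial coefficients. To see this, note that it is
a rational function of exponentials of linear forms, over which $x$ and $t$ are
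algebraically independent. Separating powers of $x$ and $t$ would give a linear
equation satisfied by all its translates. These form a two-parameter family,
since the solution is not a travelling wave. Theorem 1 then gives (\ref{sym}).
Separating powers again gives $c_2=c_3=0$, so the solution would be a
travelling wave after all.

The closest earlier result known to us is that of Clarkson and Kruskal [10].
They found that the substitutions $u=\alpha(x,t)+\beta(x,t)w(\theta(x,t))$
which reduce (\ref{kdv}) to one ordinary differential equation give only the
classical similarity reductions. In our terms this concerns a first order
equation (\ref{lin}) that carries the full family of solutions of the reduced
equation. Constraints of higher order belong to the theory of differential
constraints and generalised conditional symmetries [11--13]. Kunzinger and
Popovych [13] showed that, when nonlinear constraints are allowed, these
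correspond to arbitrary parametric families of solutions. Theorem 1 shows that
for the KdV equation linear constraints are rigid at every order.

This fixes the scope of the proposal in [2]. A linear equation can describe
all travelling waves of one given speed. But no linear equation with analytic
coefficients describes the solitons with both speed and position free, because
no single equation (\ref{sym}) holds for two solitons of different speeds.
Beyond one-parameter families, a linear description reaches only the affine
solutions and the classical similarity solutions.

\vskip8mm
\noindent{\bf References}
\parindent0pt\parskip4pt
\vskip3mm

[1] Drazin P G and Johnson R S 1990 Solitons: an Introduction (Cambridge:
Cambridge University Press)

[2] Radhakrishnan C 2002 The myth about nonlinear differential equations
(arXiv preprint)

[3] Domrin A V 2021 Tau functions of solutions of soliton equations,
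Izv. Math. 85, 367

[4] Miura R M, Gardner C S and Kruskal M D 1968 Korteweg--de Vries equation and
generalizations II, J. Math. Phys. 9, 1204

[5] Sato M 1981 Soliton equations as dynamical systems on infinite dimensional
Grassmann manifolds, RIMS K\^oky\^uroku 439, 30

[6] Balogh F and Yang D 2014 Geometric interpretation of Zhou's explicit
formula for the Witten--Kontsevich tau function (arXiv:1412.4419) Section 3

[7] Weiss J, Tabor M and Carnevale G 1983 The Painlev\'e property for partial
differential equations, J. Math. Phys. 24, 522

[8] Joshi N and Srinivasan G K 1997 The radius of convergence and the
well-posedness of the Painlev\'e expansions of the Korteweg--de Vries equation,
Nonlinearity 10, 71

[9] Matveev V B and Salle M A 1991 Darboux Transformations and Solitons
(Berlin: Springer)

[10] Clarkson P A and Kruskal M D 1989 New similarity reductions of the
Boussinesq equation, J. Math. Phys. 30, 2201

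[11] Olver P J 1994 Direct reduction and differential constraints,
Proc. R. Soc. Lond. A 444, 509

[12] Zhdanov R Z 1995 Conditional Lie--B\"acklund symmetry and reduction of
evolution equations, J. Phys. A 28, 3841

[13] Kunzinger M and Popovych R O 2011 Generalized conditional symmetries of
evolution equations (arXiv:1011.0277)

\end{document}
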